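\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={6.5in, 10in}]{geometry}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\hone}{{\rm\bf (H1)}}
\newcommand{\Cgap}{C_c^\infty(E_1,E_2)}
\newcommand{\Sd}{S_{\rm d}}

\title{A direct proof of the bulk-edge correspondence\\ for elliptic interface Hamiltonians}
\author{Claude}
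\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Quinn and Bal, which expresses the current along an interface between two planar insulators as an integral of the symbol of the Hamiltonian over a closed surface in phase space. The hypotheses are the original ones: the Hamiltonian is an elliptic pseudo-differential system of any positive order and may vary along the interface. We first write the current as a cubic trace of the flattened Hamiltonian. We then show that only the pointwise product and the Poisson bracket contribute to this trace, and that together they form an exact differential. The theorem follows from the Stokes formula. The proof uses no deformation of the Hamiltonian, no semiclassical expansion of its resolvent, and no index theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

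An interface between two insulators in different topological phases carries a net current that defects do not destroy. The effect occurs in electronic, photonic and geophysical systems; see \cite{B24} for a review. The bulk-edge correspondence (BEC) computes this current without diagonalizing the interface Hamiltonian. Our purpose is to give a short proof of the form of the BEC established for general elliptic Hamiltonians by Quinn and Bal \cite[Theorem 2.3]{QB}.

\medskip

The Hamiltonian $H$ acts on $L^2(\Rm^2)\otimes\Cm^n$ and has Weyl symbol $a(x,y,\xi,\zeta)$. Above and below a strip around the $x$-axis, $a$ describes two homogeneous insulators with a common spectral gap $[E_1,E_2]$. Transport along the strip is measured by the {\em edge current observable}
\begin{equation}\label{eq:sigmaI}
  \sigma_I(H,P,\varphi)=\Tr i[H,P]\varphi'(H).
\end{equation}
Here $P=P(x)$ switches from $0$ to $1$ along the interface, and $\varphi$ switches from $0$ to $1$ inside the gap. The theorem identifies $2\pi\sigma_I$ with an integral of $(z-a)^{-1}$ over a surface in the variables $(y,\xi,\zeta)$. This integral is the Chern number of the eigenvectors of $a$ that lie above the gap.

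\medskip

The observable \eqref{eq:sigmaI} was related to the Hall conductance of lattice models in \cite{SKR,EG}. For continuous models, the integral formula goes back to \cite{EsG,B22} and is a relative of the Fedosov-H\"ormander index formula \cite{Fedosov,Hormander}; see also \cite{Drouot,Faure}. The proof in \cite{QB} first establishes the stability of $\sigma_I$ under three classes of perturbations. It deduces that one may freeze the variable $x$ and insert a semiclassical parameter, expands the resolvent in that parameter, and evaluates the subleading term by integrations by parts in the complex energy. In \cite{B23,B24}, the current is identified with a Fredholm index and compared with the Fedosov-H\"ormander formula. The recent papers \cite{B26a,B26b} treat differential operators with boundaries or magnetic fields, by reduction to a translation-invariant problem and a spectral flow.

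\medskip

The proof given here is one computation with the fixed operator $F=\varphi(H)$. Let $f$ be its symbol and $\sharp$ the composition of symbols. The current is the cubic trace
\[
  \sigma_I=6\Tr i[F,P](F-F^2),
\]
which is, up to a constant, the average in $x$ of $\int\tr\partial_\xi f\,(f-f\sharp f)\,dy\,d\xi\,d\zeta$. We split $f\sharp f$ into the pointwise square, the Poisson bracket, and a remainder. The first two terms give an exact differential, whose flux at infinity is the Chern number. The remainder is not small, but {\em its contribution is exactly zero}. Indeed, it vanishes for symbols with compact support in $(y,\xi,\zeta)$, which carry neither current nor flux. It also contains enough derivatives to survive the removal of a cutoff. This observation (Proposition \ref{prop:exact}) replaces both the stability theory and the semiclassical expansion.

Several ingredients are borrowed. The cubic trace, the argument of Lemma \ref{lem:cubic}, and the use of a slowly varying $P$ are due, on the lattice, to Elbau and Graf \cite{EG}. That a finite system carries no net current is the no-go principle of \cite[Section 3]{QB}. Jezequel and Delplace \cite{JD} use a flattened Hamiltonian and a phase-space cutoff to move the invariant to a distant shell, which they evaluate semiclassically. Computing an index as a boundary term created by a regularized trace is a classical idea \cite{Fedosov,MN}. Proposition \ref{prop:symbol} follows the usual approach to functional calculus \cite{DS,Bony}, and the final residue computation is a variant of \cite[Proposition 2.6]{QB}. No result of \cite{QB} is used, and its periodic approximation theorems are not considered.

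\medskip

Section \ref{sec:results} states the theorem and its consequence for the bulk phases, and section \ref{sec:proof} contains the proof. The standard facts of pseudo-differential calculus that we quote are listed in Appendix \ref{app:calculus}.

\section{Main result on the current observable and BEC}\label{sec:results}

\subsection{Elliptic Hamiltonians and Weyl symbols}

We write $r=(x,y)$ for position, $k=(\xi,\zeta)$ for momentum, and $\aver{\cdot}=(1+|\cdot|^2)^{1/2}$. Symbols take values in the $n\times n$ matrices, and
\[
  \Op(b)u(r)=\frac1{(2\pi)^2}\int_{\Rm^4}e^{i(r-r')\cdot k}\,b\Big(\frac{r+r'}2,k\Big)u(r')\,dr'\,dk .
\]
The class $S^\mu$ is defined by the bounds $|\partial_r^\beta\partial_k^\gamma b|\le C_{\beta\gamma}\aver k^{\mu-|\gamma|}$. The hypothesis on $H$ is that of \cite{QB}.
\\[2mm]
\hone\ $H=\Op(a)$, where $a\in S^m$ is Hermitian, $m>0$, and the smallest singular value of $a$ is at least $c\aver k^m-1$ for some $c>0$. There is $y_0>0$ such that $a=a_\pm(k)$ for $\pm y>y_0$, and the matrices $a_\pm(k)$ have no eigenvalue in $[E_1,E_2]$.
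\\[2mm]
It follows that for some $M_0>y_0$,
\begin{equation}\label{eq:gap}
  a(r,k)\ \text{ has no eigenvalue in } [E_1,E_2] \text{ when } |y|\ge M_0 \text{ or } |k|\ge M_0 .
\end{equation}
A {\em switch function} is a smooth real function on $\Rm$ equal to $0$ near $-\infty$ and to $1$ near $+\infty$. It need not be monotone.

\subsection{Integral formula and bulk-edge correspondence}

Fix $\alpha\in(E_1,E_2)$. Wherever $\alpha$ is not an eigenvalue of $a$, let $\Pi$ be the spectral projector of $a$ associated with $(\alpha,\infty)$. It is smooth there, and we set
\[
  \Omega=\tr(\Pi\,d\Pi\wedge d\Pi).
\]
We orient $\Rm^3$ by $dV=dy\wedge d\xi\wedge d\zeta$ and label its variables $(1,2,3)=(y,\xi,\zeta)$.

\begin{theorem}[{\cite[Theorem 2.3]{QB}}]\label{thm:main}
Assume \hone. Let $P=P(x)$ and $\varphi$ be switch functions with $\supp\varphi'\subset(E_1,E_2)$. Fix $x_0\in\Rm$, and let $R\subset\Rm^3$ be a bounded open set with piecewise smooth boundary that contains every point at which $a(x_0,\cdot)$ has the eigenvalue $\alpha$. Then $i[H,P]\varphi'(H)$ is trace-class and
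\begin{equation}\label{eq:main}
  \sigma_I(H,P,\varphi)=\frac{i}{4\pi^2}\int_{\partial R}\Omega
  =\frac{i}{16\pi^3}\int_{\partial R}\int_{-\infty}^{+\infty}\Theta_z\,d\omega\,d\Sigma .
\end{equation}
The integrands are evaluated at $x=x_0$, with $z=\alpha+i\omega$, $a_z=z-a$, and
\[
  \Theta_z=\tr\varepsilon_{ijl}\,a_z^{-1}\partial_ia_z\,a_z^{-1}\partial_ja_z\,a_z^{-1}\nu_l .
\]
Here $\nu$ is the outward unit normal, $d\Sigma$ the surface measure, and $\varepsilon_{ijl}$ the antisymmetric tensor with $\varepsilon_{123}=1$.
\end{theorem}

Since $\frac{i}{2\pi}\Omega$ is the first Chern form of the range of $\Pi$, the theorem shows that $2\pi\sigma_I\in\Zm$. To express this integer through the two bulks, let $\Omega_\pm$ be the form $\Omega$ built from $a_\pm$, and set $I_\pm(M)=\frac i{2\pi}\int_{|k|<M}\Omega_\pm$, with the orientation $d\xi\wedge d\zeta$.

\begin{corollary}[Bulk-edge correspondence]\label{cor:bec}
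Assume in addition that $|\partial_ya(x_0,\cdot)|\le C\aver k^{m-\delta}$ for some $\delta>0$. Then $2\pi\sigma_I=\lim_{M\to\infty}\big(I_+(M)-I_-(M)\big)$.
\end{corollary}
\begin{proof}
Take $R=\{|y|<M_0,\ |k|<M\}$. The two flat faces contribute $I_+(M)-I_-(M)$. The lateral face has area $O(M)$. On it, the gap of $a$ around $\alpha$ is of size $M^m$, so that $\partial_y\Pi=O(M^{-\delta})$ and $\partial_k\Pi=O(M^{-1})$. Its contribution is therefore $O(M^{-\delta})$.
\end{proof}

In general the lateral face gives the cylinder term of \cite{B26b}, which is omitted in \cite[Corollary 2.4]{QB}. It does not always vanish. For a symbol $a=v\cdot\sigma$ built on the Pauli matrices, with $\alpha=0$, the form $\frac i{2\pi}\Omega$ is the pullback by $v/|v|$ of $-\frac1{4\pi}$ times the area form of the sphere. Take $v=(\xi,\zeta,s(y)\aver k)$, where $s$ increases from $-1$ to $1$ across the strip. Then $2\pi\sigma_I=-1$, whereas $I_+(M)-I_-(M)\to-(1-1/\sqrt2)$. Theorem \ref{thm:main} itself needs no additional assumption.

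\section{Proof of the integral formula}\label{sec:proof}

We use the facts (A1)--(A4) of Appendix \ref{app:calculus}. In particular, $\rho_1$ and $\rho_2$ denote the remainders in
\[
  b\sharp c=bc+\rho_1(b,c)=bc+\frac1{2i}\{b,c\}+\rho_2(b,c),\qquad
  \{b,c\}=\partial_kb\cdot\partial_rc-\partial_rb\cdot\partial_kc .
\]
Let $\Lambda=\aver y\aver k$, and let $\Gamma^\mu$ be the class of symbols such that
\[
  |\partial_r^\beta\partial_k^\gamma b|\le C_{\beta\gamma}\,\Lambda^\mu\aver y^{-|\beta|}\aver k^{-|\gamma|}.
\]
The symbols in $\Gamma^{-\infty}=\bigcap_\mu\Gamma^\mu$ are bounded in $x$ and rapidly decreasing in $(y,k)$, together with their derivatives. Each term of $\rho_2$ carries two derivatives in $r$ and two in $k$. By (A1), the following maps are therefore continuous:
\begin{equation}\label{eq:Gamma}
  \sharp:\Gamma^\mu\times\Gamma^{\mu'}\to\Gamma^{\mu+\mu'},\qquad
  \rho_2:\Gamma^\mu\times\Gamma^{\mu'}\to\Gamma^{\mu+\mu'-2}.
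\end{equation}
We also write $b\in\Sd^\mu$ when $\aver y^Nb\in S^\mu$ for all $N$. Then $S^0\sharp\Sd^\mu\subset\Sd^\mu\subset\Gamma^\mu$, continuously.

\subsection{The symbol of the flattened Hamiltonian}

We only need the leading term of the symbol of $\varphi(H)$, with a crude error bound.

\begin{proposition}\label{prop:symbol}
Let $\phi$ be smooth with $\phi'\in\Cgap$. Then $\phi(a)\in\Gamma^0$ and $\phi(H)-\Op(\phi(a))\in\Op\Gamma^{-3/4}$. If $\phi\in\Cgap$, then $\phi(H)\in\Op\Gamma^{-\infty}$.
\end{proposition}
\begin{proof}
For large $|k|$, $\phi(a)$ is a fixed linear combination of $\Pi$ and $1-\Pi$. There $\Pi$ is the positive Riesz projector of $\aver k^{-m}a\in S^0$, whose eigenvalues stay in a compact subset of $\Rm\setminus\{0\}$. Hence $\phi(a)\in S^0$. As $\phi(a)$ is independent of $r$ for $|y|>y_0$, it belongs to $\Gamma^0$.

Let $E_1\le\Re z\le E_2$ and $\omega=\Im z\ne0$. We say that a family of symbols is $O(\omega^{-\theta})$ in a class when each of its seminorms is at most $C|\omega|^{-\theta}(1+|\omega|^{-N})$, with $C$ and $N$ depending on the seminorm. For $\theta>1$, this bound is integrable against the measure $\tau$ of (A4).

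\smallskip\noindent{\em The resolvent.} Let $G_z=(z-H)^{-1}$. It commutes with the isomorphisms $(i-H)^j:\mH^{jm}\to L^2$, $j\in\Zm$, of (A3). Interpolation and the identity $G_z=G_i+(i-z)G_iG_z$ give, for all real $s$,
\[
  \|G_z\|_{\mH^s\to\mH^s}\le C_s|\omega|^{-1},\qquad
  \|G_z\|_{\mH^s\to\mH^{s+m}}\le C_s(1+|\omega|^{-1}).
\]
The commutator of $G_z$ with a component of $r$ or $D=-i\nabla$ is $\ad G_z=G_z(\ad H)G_z$, as one sees by differentiating the resolvent of $\Op(a(\cdot+Y))$ in $Y\in\Rm^4$. Thus $\ad_D^\beta\ad_r^\gamma G_z$ is a sum of products
\[
  G_z(H_1G_z)\cdots(H_jG_z),\qquad H_l\in\Op S^{m-n_l},\quad n_1+\dots+n_j=|\gamma| .
\]
Each factor $H_lG_z$ gains $n_l$ derivatives with norm at most $C(1+|\omega|^{-1})$. By the Beals criterion (A3), $G_z=\Op(g_z)$ with $g_z=O(\omega^{-1})$ in $S^0$.

\smallskip\noindent{\em Comparison with $q_z=(z-a)^{-1}$.} We have $|q_z|\le|\omega|^{-1}$ and, by ellipticity, $|q_z|\le C(1+|\omega|^{-1})\aver k^{-m}$. Set $\theta=1/(4m+1)$. Interpolating between these bounds and using $\partial q_z=q_z(\partial a)q_z$, we find that $q_z=O(\omega^{-\theta})$ in $S^{m\theta-m}$. Each term of $e_z=\rho_1(a,q_z)$ contains one derivative in $k$ and a factor $\partial_ra$ or $\partial_rq_z$, which vanishes for $|y|>y_0$. Since $m\theta<\frac14$, (A1) gives $e_z=O(\omega^{-\theta})$ in $\Sd^{-3/4}$. Now $(z-H)\Op(q_z)=1-\Op(e_z)$, so that
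\[
  G_z-\Op(q_z)=\Op(g_z\sharp e_z),\qquad g_z\sharp e_z=O(\omega^{-1-\theta})\ \text{ in }\Gamma^{-3/4}.
\]
Applying \eqref{eq:HS} to $H$ and to $a$ and subtracting, we obtain on Schwartz functions
\[
  \phi(H)-\Op(\phi(a))=\Op\Big(\int g_z\sharp e_z\,d\tau(z)\Big)\in\Op\Gamma^{-3/4}.
\]

Finally, let $\phi\in\Cgap$. Then $\phi(a)\in\Gamma^{-\infty}$ by \eqref{eq:gap}, so that $\phi(H)\in\Op\Gamma^{-3/4}$. The same holds for any $\psi\in\Cgap$ equal to $1$ on $\supp\phi$. Since $\phi(H)=\phi(H)\psi(H)^N$ for all $N$, \eqref{eq:Gamma} gives $\phi(H)\in\Op\Gamma^{-\infty}$.
\end{proof}

\subsection{The current as a cubic trace}

The symbol of a commutator $[\Op(b),P]$ is $\rho_1(b,P)-\rho_1(P,b)$. It involves $P$ only through $P'$ and thus decays rapidly in $x$. Hence, for $b\in S^\mu$ and $K\in\Op\Gamma^{-\infty}$, the operators $[\Op(b),P]K$ and $[K,P]$ have Schwartz symbols and are trace-class. In particular $\sigma_I$ is well defined. The kernel $K(r,r')(P(x')-P(x))$ of $[K,P]$ is smooth and vanishes on the diagonal, so that
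\begin{equation}\label{eq:zero}
  \Tr[K,P]=0,\qquad K\in\Op\Gamma^{-\infty}.
\end{equation}
We call $B\in\Op\Gamma^0$ an {\em almost projection} if $B-B^2\in\Op\Gamma^{-\infty}$, and then define
\[
  J_P(B)=6\Tr i[B,P](B-B^2).
\]
Every element of $\Op\Gamma^{-\infty}$ is an almost projection. So is $F=\varphi(H)$, by Proposition \ref{prop:symbol}, since $\varphi-\varphi^2\in\Cgap$. Let $p(t)=3t^2-2t^3$, so that $p'(t)=6(t-t^2)$.

\begin{lemma}\label{lem:cubic}
{\rm(i)} If $B\in\Op\Gamma^{-\infty}$, then $J_P(B)=0$.
{\rm(ii)} We have $\sigma_I(H,P,\varphi)=J_P(F)$, and this number does not depend on $P$.
\end{lemma}
\begin{proof}
(i) The Leibniz rule and cyclicity of the trace give $J_P(B)=i\Tr[p(B),P]$, which vanishes by \eqref{eq:zero}.

(ii) Let $\phi',\psi\in\Cgap$. By (A4), $[\phi(H),P]\psi(H)=\int G_z[H,P]\psi(H)G_z\,d\tau(z)$, where the integrand has trace norm at most $C\omega^{-2}$. Since $\int G_z^2\,d\tau(z)=\phi'(H)$, cyclicity yields
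\begin{equation}\label{eq:chain}
  \Tr[\phi(H),P]\psi(H)=\Tr[H,P](\phi'\psi)(H).
\end{equation}
With $\phi=\varphi$ and $\psi=p'\circ\varphi$, this reads $J_P(F)=\Tr i[H,P](p\circ\varphi)'(H)$. The difference $\eta=\varphi-p\circ\varphi$ belongs to $\Cgap$. Choose now $\psi\in\Cgap$ equal to $1$ near $\supp\eta$. By \eqref{eq:zero}, the Leibniz rule and \eqref{eq:chain},
\[
  0=\Tr[\eta(H)\psi(H),P]=\Tr[H,P](\eta'\psi+\psi'\eta)(H)=\Tr[H,P]\eta'(H).
\]
Thus $J_P(F)=\sigma_I$. If $Q$ is the difference of two switch functions, then $Q(F-F^2)$ is trace-class, and $\Tr[F,Q](F-F^2)=\Tr[F,Q(F-F^2)]=0$.
\end{proof}

\subsection{An exact formula for the cubic trace}

For $b\in\Gamma^0$ and fixed $x$, define a two-form on $\Rm^3$ by
\[
  \Xi_b=\tr p(b)\,d\zeta\wedge dy+i\tr(b\,db\wedge db).
\]
Let $P_L(x)=P(x/L)$ for $L\ge1$. Note that $\int P_L'=1$ and that $\int|P_L'|$ is independent of $L$.

\begin{proposition}\label{prop:exact}
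Let $B=\Op(b)$ be an almost projection. Then $d\Xi_b$ is integrable on $\Rm^3$, and
\[
  4\pi^2J_{P_L}(B)=\int_\Rm P_L'(x)\Big(\int_{\Rm^3}d\Xi_b\Big)dx+o(1)\qquad\text{as }L\to\infty .
\]
\end{proposition}
\begin{proof}
The symbol of $i[B,P_L]$ is $P_L'\partial_\xi b+i\rho_2(b,P_L)-i\rho_2(P_L,b)$. The last two terms involve $P_L$ only through $P_L''=L^{-2}P''(x/L)$, whose seminorms in $S(\aver x^{-3/2})$ are $O(L^{-1/2})$. By (A1) and (A2),
\begin{equation}\label{eq:density}
  4\pi^2J_{P_L}(B)=\int_\Rm P_L'(x)\int_{\Rm^3}6\tr\partial_\xi b\,(b-b\sharp b)\,dV\,dx+O(L^{-1/2}).
\end{equation}
We have $\{b,b\}=[\partial_\xi b,\partial_xb]+[\partial_\zeta b,\partial_yb]$. By cyclicity of the matrix trace,
\[
  \tr\partial_\xi b\,[\partial_\xi b,\partial_xb]=0,\qquad
  \tr(db\wedge db\wedge db)=3\tr\partial_\xi b\,[\partial_\zeta b,\partial_yb]\,dV,\qquad
  \partial_\xi\tr p(b)=6\tr\partial_\xi b\,(b-b^2).
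\]
Therefore $d\Xi_b=6\tr\partial_\xi b\,\big(b-b^2-\frac1{2i}\{b,b\}\big)dV$, that is,
\begin{equation}\label{eq:key}
  6\tr\partial_\xi b\,(b-b\sharp b)\,dV=d\Xi_b-6\tr\partial_\xi b\,\rho_2(b,b)\,dV .
\end{equation}
If $b_j\in\Gamma^{\mu_j}$ with $\mu_1+\mu_2+\mu_3\le\frac12$, then \eqref{eq:Gamma} gives
\begin{equation}\label{eq:trilinear}
  |\tr\partial_\xi b_1\,\rho_2(b_2,b_3)|\le C\aver k^{-1}\Lambda^{-3/2}=C\aver y^{-3/2}\aver k^{-5/2},
\end{equation}
with $C$ a product of seminorms of the $b_j$. This bound is integrable on $\Rm^3$, and hence so is every term of \eqref{eq:key}. Setting $T_b(x)=6\int_{\Rm^3}\tr\partial_\xi b\,\rho_2(b,b)\,dV$, we obtain from \eqref{eq:density}
\begin{equation}\label{eq:split}
  4\pi^2J_{P_L}(B)=\int_\Rm P_L'\Big(\int_{\Rm^3}d\Xi_b\Big)dx-\int_\Rm P_L'\,T_b\,dx+O(L^{-1/2}).
\end{equation}

It remains to show that $\int P_L'T_b\,dx\to0$. Let $\chi\in C_c^\infty(\Rm)$ equal $1$ on $[-1,1]$, and set $b_M=\chi(y/M)\chi(|k|/M)\,b\in\Gamma^{-\infty}$ for $M\ge1$. Apply \eqref{eq:split} to $\Op(b_M)$. The left-hand side vanishes by Lemma \ref{lem:cubic}(i), and $\int d\Xi_{b_M}=0$ because $\Xi_{b_M}$ has compact support. Thus, for each $M$,
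\[
  \lim_{L\to\infty}\int_\Rm P_L'\,T_{b_M}\,dx=0 .
\]
The symbols $b_M$ are bounded in $\Gamma^0$, and $b-b_M$ vanishes where $\Lambda<M$. Hence $b-b_M=O(M^{-1/2})$ in $\Gamma^{1/2}$. Replacing $b$ by $b_M$ in one argument at a time in \eqref{eq:trilinear}, we find $\sup_x|T_b-T_{b_M}|\le CM^{-1/2}$. It follows that $\limsup_{L\to\infty}|\int P_L'T_b\,dx|\le CM^{-1/2}$ for every $M$, which concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{The flux at infinity.}
Let $f$ be the symbol of $F=\varphi(H)$, and fix $x$. Let $D_M=[-M,M]^3$, with $M>M_0$ so large that $\overline R$ lies in its interior. Near $\partial D_M$ we have $\varphi(a)=\Pi$ by \eqref{eq:gap}. By Proposition \ref{prop:symbol}, $f=\Pi+u$ there, where $u=f-\varphi(a)\in\Gamma^{-3/4}$.

Since $p(\Pi)=\Pi$ and $p'(\Pi)=0$,
\[
  \tr p(f)=\rank\Pi+O(|u|^2)=\rank\Pi+O(\Lambda^{-3/2}).
\]
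The rank is constant on $\partial D_M$, and $d\zeta\wedge dy$ has integral zero over that surface. Only the faces $\xi=\pm M$ see this form, so the first term of $\Xi_f$ has flux $O(M\cdot M^{-3/2})$.

Next consider $\tr(f\,df\wedge df)-\Omega$. On the faces $y=\pm M$, it is $O(\Lambda^{-3/4}\aver k^{-2})=O(M^{-3/4}\aver k^{-2-3/4})$. On the four other faces, it is $O(\Lambda^{-3/4}\aver y^{-1}\aver k^{-1})=O(M^{-7/4}\aver y^{-7/4})$. Its flux is thus $O(M^{-3/4})$, and
\[
  \int_{D_M}d\Xi_f=\int_{\partial D_M}\Xi_f=i\int_{\partial D_M}\Omega+O(M^{-1/2}).
\]
The form $\Omega$ is closed in all four variables: $d\Pi$ anticommutes with the involution $2\Pi-1$, so that $d\Omega=\tr(d\Pi\wedge d\Pi\wedge d\Pi)=0$. The Stokes formula on $[x_0,x]\times\partial D_M$, and then on $\{x_0\}\times(D_M\setminus R)$, shows that the last integral equals $\int_{\partial R}\Omega$ taken at $x_0$. Letting $M\to\infty$, we obtain $\int_{\Rm^3}d\Xi_f=i\int_{\partial R}\Omega$ for every $x$.

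By Lemma \ref{lem:cubic}(ii), $\sigma_I=J_{P_L}(F)$ for all $L$. Proposition \ref{prop:exact} now gives $4\pi^2\sigma_I=i\int_{\partial R}\Omega$, which is the first equality in \eqref{eq:main}.

\paragraph{The integral in $\omega$.}
Fix a point of $\partial R$ and write all matrices in an orthonormal eigenbasis of $a$ at that point. Let $\lambda_j$ and $\Pi_j\in\{0,1\}$ be the corresponding eigenvalues of $a$ and $\Pi$. As forms on $\partial R$,
\[
  \Theta_z\,d\Sigma=\sum_{j,l}\frac{(da)_{jl}\wedge(da)_{lj}}{(z-\lambda_j)^2(z-\lambda_l)} .
\]
By residues, $\int_\Rm(z-\lambda_j)^{-2}(z-\lambda_l)^{-1}d\omega$ vanishes when $\Pi_j=\Pi_l$, and otherwise equals $2\pi(\Pi_j-\Pi_l)(\lambda_j-\lambda_l)^{-2}$. Differentiating $[a,\Pi]=0$ gives $(\lambda_j-\lambda_l)(d\Pi)_{jl}=(\Pi_j-\Pi_l)(da)_{jl}$. Hence
\[
  \Big(\int_\Rm\Theta_z\,d\omega\Big)d\Sigma=2\pi\sum_{j,l}(\Pi_j-\Pi_l)\,(d\Pi)_{jl}\wedge(d\Pi)_{lj}=4\pi\,\Omega .
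\]
This is the second equality in \eqref{eq:main}. \qed

\appendix
\section{Pseudo-differential calculus}\label{app:calculus}

The composition, trace and Beals theorems below are usually stated for scalar symbols. They apply to matrices entry by entry.

\paragraph{(A1) Composition.} See \cite[Chapter 7]{DS}. An order function is a function $w>0$ on $\Rm^4$ such that $w(X)\le C\aver{X-Y}^Nw(Y)$ for some $C$ and $N$. We write $b\in S(w)$ when $b$ and all its derivatives are $O(w)$. Operators in $\Op S(1)$ are bounded on $L^2$. For $0\le t\le1$, the product
\[
  b\,\sharp_tc=e^{\frac t{2i}(\partial_k\cdot\partial_{r'}-\partial_r\cdot\partial_{k'})}\,b(r,k)c(r',k')\big|_{r'=r,\,k'=k}
\]
is continuous from $S(w)\times S(w')$ to $S(ww')$, uniformly in $t$, and derivatives act on it by the Leibniz rule. With $\sharp=\sharp_1$, we have $\Op(b)\Op(c)=\Op(b\sharp c)$. By Taylor's formula in $t$, the remainder $\rho_N(b,c)$, $N=1,2$, is a linear combination with universal coefficients of the terms
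\[
  \int_0^1(1-t)^{N-1}\,(\partial_r^\beta\partial_k^\gamma b)\,\sharp_t\,(\partial_r^\gamma\partial_k^\beta c)\,dt,\qquad|\beta|+|\gamma|=N .
\]

\paragraph{(A2) Traces.} See \cite[Chapter 9]{DS}. If $b\in S(w)$ and $c\in S(w')$ with $ww'$ integrable, then $\Op(b)\Op(c)$ is trace-class and
\[
  \Tr\Op(b)\Op(c)=\frac1{4\pi^2}\int_{\Rm^4}\tr(b\sharp c)=\frac1{4\pi^2}\int_{\Rm^4}\tr(bc).
\]
The last equality is an integration by parts when $c$ has compact support, and extends by dominated convergence. For an operator with Schwartz symbol, the trace is the integral of the matrix trace of the kernel over the diagonal.

\paragraph{(A3) Sobolev spaces and the Beals criterion.} Let $\mH^s=H^s(\Rm^2)\otimes\Cm^n$. Operators in $\Op S^\mu$ map $\mH^{s+\mu}$ boundedly into $\mH^s$. An elliptic Hermitian symbol $a\in S^m$ has a parametrix in $S^{-m}$; see \cite[Section 18.1]{Hormander}. Consequently $H=\Op(a)$ is self-adjoint with domain $\mH^m$, and $i-H:\mH^{s+m}\to\mH^s$ is an isomorphism for every real $s$.

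The Beals criterion \cite{Beals,Ueberberg} states that an operator $A$ belongs to $\Op S^0$ if and only if the iterated commutators $\ad_D^\beta\ad_r^\gamma A$ are bounded from $\mH^s$ to $\mH^{s+|\gamma|}$ for all $s$, $\beta$ and $\gamma$. Each seminorm of the symbol is bounded by finitely many of these operator norms.

\paragraph{(A4) Helffer-Sj\"ostrand formula.} See \cite[Chapter 8]{DS}. Let $\phi'\in\Cgap$ and $z=s+i\omega$. Borel summation of the terms $j\ge1$ of $\sum_j\phi^{(j)}(s)(i\omega)^j/j!$ gives a smooth bounded extension $\tilde\phi$ of $\phi$ that equals $\phi(s)$ for $|\omega|\ge1$. The function $\bar\partial\tilde\phi$ is bounded, supported in $E_1\le s\le E_2$, and $O(|\omega|^N)$ for all $N$. Set $d\tau=-\frac1\pi\bar\partial\tilde\phi\,ds\,d\omega$. The Cauchy-Pompeiu formula on large discs gives, for real $t$,
\begin{equation}\label{eq:HS}
  \phi(t)=\phi(0)+\int\Big(\frac1{z-t}-\frac1z\Big)d\tau(z),\qquad
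  \phi'(t)=\int\frac{d\tau(z)}{(z-t)^2}.
\end{equation}
The integrands are bounded by $|t|\omega^{-2}$ and $\omega^{-2}$, and $\omega^{-2}$ is integrable against $|\tau|$. By the spectral theorem, $t$ may be replaced by a Hermitian matrix or a self-adjoint operator. The first formula then holds on the domain of the operator, and the second in operator norm.

\end{document}
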